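\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\Delta}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\amax}{\alpha_{\mathrm{max}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[A Direct Proof of Uniqueness and Nondegeneracy]{A Direct Proof of Uniqueness and Nondegeneracy of Ground States for $(-\DD)^s Q + Q - Q^{\alpha+1}=0$ in $\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Frank and Lenzmann that the ground state of
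$$
(-\DD)^s Q + Q - Q^{\alpha+1} = 0 \quad \mbox{in $\R$}
$$
is unique and nondegenerate for all $0<s<1$ and all subcritical $\alpha>0$.

The new observation is that the difference of two ground states obeys the same oscillation estimate as a second eigenfunction. Two distinct ground states would therefore cross exactly once on the half-line, which is incompatible with the equality of their $L^2$- and $L^{\alpha+2}$-norms. The proof needs no continuation in $s$, no decay estimates, no moving planes and no rearrangements.
\end{abstract}

\maketitle

\section{Introduction}

The profiles of solitary waves for the generalized Benjamin--Ono equation and for the one-dimensional fractional nonlinear Schr\"odinger equation are governed by
\begin{equation} \label{eq:Q}
(-\DD)^s Q + Q - Q^{\alpha+1} = 0 \quad \mbox{in $\R$}.
\end{equation}
Here $(-\DD)^s$ is the Fourier multiplier with symbol $|\xi|^{2s}$, and we assume throughout that
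\begin{equation} \label{eq:range}
0<s<1, \qquad 0<\alpha<\amax(s) := \begin{cases} \frac{4s}{1-2s} & \mbox{if $s<\frac12$}, \\ +\infty & \mbox{if $s \geq \frac12$}. \end{cases}
\end{equation}
Work on stability and blowup for these waves, such as \cite{We87,KeMaRo11}, requires two pieces of information about the ground state $Q$. It should be unique, and the kernel of the linearized operator
$$
L_+ = (-\DD)^s + 1 - (\alpha+1) Q^\alpha
$$
should contain nothing but the translation mode.

\medskip
Following earlier results for $s=1/2$, $\alpha=1$ in \cite{AmTo91} and for $s$ near $1$ in \cite{KeMaRo11}, both properties were established in the whole range \eqref{eq:range} by Frank and Lenzmann \cite{FrLe13}. Their proof has two parts. The first derives nondegeneracy from an oscillation estimate for second eigenfunctions. The second and longer part deduces uniqueness by continuing a given ground state in the parameter $s$ up to $s=1$. This takes an implicit function theorem with $s$ as a variable, a-priori bounds and decay estimates uniform in $s$, the persistence of positivity and of the Morse index, and a study of the limiting equation. The later work closest to ours is the following.
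\begin{itemize}
\item Frank, Lenzmann and Silvestre \cite{FrLeSi16} treat solutions of Morse index one in any dimension, again by continuation in $s$.
\item Fall and Weth \cite{FaWe23} treat all positive solutions of \eqref{eq:Q} when $\alpha=1$, also by a continuation argument.
\item Jiang, Zeng and Zhou \cite{JiZeZh26} avoid continuation by proving convexity of the action along suitable interpolations. They reach all positive solutions for a class of nonlinearities, but the pure powers listed there satisfy $s \geq 1/5$ and $\alpha \leq 2s/(1-s)$.
\item Su, Zhang and Zhang \cite{SuZhZh26} study the mixed operator $-\DD+(-\DD)^s$. They compare solutions through a Hamiltonian identity when $s \geq 1/2$, and use continuation for general $s$.
\end{itemize}
To our knowledge, every existing proof that covers all of \eqref{eq:range} relies on continuation. In the present paper we work at fixed $s$ and compare two ground states directly.

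\medskip
We first recall the variational setting. Put
$$
T(u,v) = \big\langle (-\DD)^{\frac s2} u, (-\DD)^{\frac s2} v \big\rangle, \qquad T(u) = T(u,u), \qquad a = \frac{\alpha}{4s}, \qquad b = 1 + \frac{\alpha}{2} - a .
$$
By \eqref{eq:range} we have $b>0$ and $H^s(\R) \subset L^{\alpha+2}(\R)$. The optimizers of the Gagliardo--Nirenberg inequality
\begin{equation} \label{ineq:GN}
\int |u|^{\alpha+2} \leq C_{\alpha,s} \, T(u)^a \Big( \int |u|^2 \Big)^{b}
\end{equation}
are the minimizers of Weinstein's functional
$$
J(u) = \frac{T(u)^a \big( \int |u|^2 \big)^{b}}{\int |u|^{\alpha+2}}, \qquad u \in H^s(\R) \setminus \{0\},
$$
which is unchanged under $u \mapsto \beta u(\gamma(\cdot+y))$. Minimizers are known to exist (see \cite{We87,FrLeSi16}), although the proofs below do not use this. We need only the following standard facts about solutions, which are proved in Appendix \ref{app:reg}.

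\begin{prop} \label{prop:reg}
Let $Q \in H^s(\R)$ solve \eqref{eq:Q}, with $Q \geq 0$ and $Q \not\equiv 0$.
\begin{itemize}
\item[(i)] {\bf Regularity and Positivity:} $Q$ is bounded, continuous and positive, and it belongs to $H^{1+2s}(\R)$.
\item[(ii)] {\bf Zero Modes:} The kernel of $L_+$ in $L^2(\R)$ contains $Q'$ and consists of bounded continuous functions in $H^s(\R)$.
\end{itemize}
\end{prop}

\section{Main Results}

We use the same notion of ground state as \cite{FrLe13}.

\begin{definition}
A {\bf ground state} is an even, positive solution $Q \in H^s(\R)$ of \eqref{eq:Q} that minimizes $J$ on $H^s(\R) \setminus \{0\}$.
\end{definition}

The following two theorems are the main results of \cite{FrLe13}. Our contribution is their proof.

\begin{thm}{\bf (Nondegeneracy).} \label{thm:nondeg}
Assume \eqref{eq:range}. If a positive solution $Q \in H^s(\R)$ of \eqref{eq:Q} is a local minimizer of $J$, then
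$$
\ker L_+ = \mathrm{span} \, \{Q'\} \quad \mbox{in $L^2(\R)$}.
$$
This applies in particular to every ground state.
\end{thm}

As in \cite{FrLe13}, it is enough that the second variation of $J$ at $Q$ be nonnegative; see Remark \ref{rem:second}.

\begin{thm}{\bf (Uniqueness).} \label{thm:unique}
Assume \eqref{eq:range}. Then \eqref{eq:Q} has only one ground state $Q$. Moreover, any optimizer $v \in H^s(\R;\C)$ of \eqref{ineq:GN} can be written as $v = \beta Q(\gamma(\cdot+y))$, where $\beta \in \C \setminus \{0\}$, $\gamma>0$ and $y \in \R$.
\end{thm}

We outline the proof of Theorem \ref{thm:unique}. The difference $w = Q_1-Q_2$ of two ground states solves a linear equation $(-\DD)^s w + Vw = 0$. We have no reason to regard $w$ as a second eigenfunction of this operator. However, the convexity of $t \mapsto t^{\alpha+1}$ gives
\begin{equation} \label{eq:secant}
V \geq 1 - (\alpha+1) \max\{Q_1,Q_2\}^\alpha .
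\end{equation}
Extend $w$ to the upper halfplane. By \eqref{eq:secant}, the positive nodal domains supply test functions for the linearization at $Q_1$, and the negative ones supply test functions for the linearization at $Q_2$. Each of these operators has Morse index one and so leaves room for only one domain. It follows that $Q_1$ and $Q_2$ cross only once on the half-line, and a comparison of their norms finishes the proof. The same estimate, applied to $Q$ and its reflections, shows that $Q$ is symmetric decreasing. Applied to $\ker L_+$, it yields Theorem \ref{thm:nondeg}.

\medskip
Several ingredients are borrowed. Counting sign changes through nodal domains of the Caffarelli--Silvestre extension \cite{CaSi07} is the method of \cite{FrLe13}, which builds on \cite{BaKu04}. The second variation of $J$ and the treatment of even zero modes follow \cite{We85,ChGuNaTs07,FrLe13}. For local equations, Pacella \cite{Pa02} combined convexity with the Morse index to compare a solution with its reflection, and reflecting across a point that halves the mass is a device of Lopes \cite{Lo96}. Comparing moments of functions that cross once is classical; see \cite{KaNo63}. What we believe to be new is the two-operator form of the oscillation estimate, Theorem \ref{thm:osc}, and its use in place of continuation.

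\subsection*{Scope of the Method}
We use that the extension lives in a plane, and that two global minimizers have equal norms. Thus we do not recover the results of \cite{FrLeSi16} on higher dimensions or on uniqueness among all solutions of Morse index one.

\subsection*{Plan of the Paper}
Section \ref{sec:osc} contains the oscillation estimate. Theorems \ref{thm:nondeg} and \ref{thm:unique} are proved in Sections \ref{sec:nondeg} and \ref{sec:unique}, respectively. Two standard facts are proved in the appendices.

\subsection*{Notation}
Functions are real-valued unless stated otherwise, and $\langle \cdot,\cdot \rangle$ is the $L^2$-pairing. For $\eta \in H^s(\R)$, the expression $\langle \eta, L_+ \eta \rangle$ denotes the quadratic form. We write $\R^2_+ = \R \times (0,\infty)$.

\section{An Oscillation Estimate for Differences of Solutions} \label{sec:osc}

\begin{definition}
For $V \in L^\infty(\R)$, we say that $(-\DD)^s+V$ has {\bf index at most one} if $T(u) + \int V u^2 \geq 0$ for all $u$ in some subspace of codimension one in $H^s(\R)$.
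\end{definition}

\begin{thm}{\bf (Oscillation estimate).} \label{thm:osc}
Let $V, V_+, V_- \in L^\infty(\R)$, and suppose that both operators $(-\DD)^s + V_\pm$ have index at most one. Let $w \in H^s(\R)$ be a bounded continuous solution of $(-\DD)^s w + Vw = 0$, and assume that
$$
V \geq V_+ \ \mbox{ on $\{w>0\}$}, \qquad V \geq V_- \ \mbox{ on $\{w<0\}$}.
$$
Then there are no points $x_1<x_2<x_3<x_4$ at which $w$ has strictly alternating signs. In particular:
\begin{itemize}
\item[(i)] If $w$ is odd about a point $t \in \R$, then $w \geq 0$ on $(t,\infty)$ or $w \leq 0$ on $(t,\infty)$.
\item[(ii)] If $w$ is even and takes both signs, then there is $r>0$ such that $w$ or $-w$ is nonnegative on $[0,r]$ and nonpositive on $[r,\infty)$.
\end{itemize}
\end{thm}

Note that nothing is assumed about the index of $(-\DD)^s+V$ itself. Before proving the theorem, we record the two cases in which it will be used.

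\begin{corollary} \label{cor:osc}
Let $Q_1, Q_2 \in H^s(\R)$ be positive solutions of \eqref{eq:Q} whose linearized operators $L_{+,1}$ and $L_{+,2}$ have index at most one. Then the conclusions of Theorem \ref{thm:osc} hold for $w = Q_1-Q_2$, and also for every $w \in \ker L_{+,1}$.
\end{corollary}

\begin{proof}
In both cases $w$ is bounded and continuous by Proposition \ref{prop:reg}. The difference $w = Q_1-Q_2$ solves $(-\DD)^s w + Vw = 0$ with
$$
V = 1 - (\alpha+1) \int_0^1 \big( t Q_1 + (1-t) Q_2 \big)^\alpha \, dt .
$$
This potential is bounded and satisfies \eqref{eq:secant}. Hence we may take $V_+ = 1-(\alpha+1)Q_1^\alpha$ and $V_- = 1-(\alpha+1)Q_2^\alpha$. For $w \in \ker L_{+,1}$, take $V = V_\pm = 1-(\alpha+1)Q_1^\alpha$.
\end{proof}

\subsection{Extension to $\R^2_+$ and Dirichlet's Principle}

For $y>0$, let
$$
P_y(x) = c_s \, \frac{y^{2s}}{(x^2+y^2)^{\frac12+s}}, \qquad \mbox{normalized by $\int P_y = 1$}.
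$$
We quote the following from \cite[Sections 2.4 and 3.2]{CaSi07}. Convolution with $P_y$ is the Fourier multiplier $m(|\xi|y)$, where $m$ is the unique minimizer of
\begin{equation} \label{eq:ode}
\int_0^\infty \big( |g'(y)|^2 + |g(y)|^2 \big) \, y^{1-2s} \, dy \qquad \mbox{subject to $g(0)=1$}.
\end{equation}
Explicitly, $m(y)$ is a multiple of $y^s K_s(y)$, with $K_s$ the modified Bessel function, so $m$ decays exponentially. We denote the minimum in \eqref{eq:ode} by $d_s>0$ and set
$$
D(U,W) = \frac{1}{d_s} \iint_{\R^2_+} \nabla U \cdot \nabla W \, y^{1-2s} \, dx \, dy, \qquad D(U) = D(U,U).
$$
Let $\cH$ be the vector space of continuous functions $U$ on $\overline{\R^2_+}$ that are locally Lipschitz in $\R^2_+$ and satisfy $D(U)<\infty$ and $U(\cdot,0) \in L^2(\R)$. The next lemma is the usual Dirichlet principle for this class.

\begin{lemma} \label{lem:dirichlet}
Let $U \in \cH$ and $u = U(\cdot,0)$.
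\begin{itemize}
\item[(i)] We have $u \in H^s(\R)$ and $T(u) \leq D(U)$. If equality holds, then $U(\cdot,y)$ is real analytic for every $y>0$.
\item[(ii)] Let $w \in H^s(\R)$ be bounded and continuous, and define its extension by $W(\cdot,y) = P_y * w$ and $W(\cdot,0) = w$. Then $W \in \cH$ and $D(U,W) = T(u,w)$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\int_0^y \| \partial_y U(\cdot,t) \|_2 \, dt \leq C y^s D(U)^{1/2}$. Hence $U(\cdot,y) = u + \int_0^y \partial_y U(\cdot,t) \, dt$ holds in $L^2(\R)$. So the Fourier transform $\widehat U(\xi,y)$ in $x$ is, for a.\,e.~$\xi$, locally absolutely continuous in $y \geq 0$, with initial value $\widehat u(\xi)$. Plancherel's theorem and a rescaling of \eqref{eq:ode} give
$$
D(U) = \frac{1}{d_s} \int_\R \int_0^\infty \big( |\partial_y \widehat U|^2 + \xi^2 |\widehat U|^2 \big) \, y^{1-2s} \, dy \, d\xi \geq \int_\R |\xi|^{2s} |\widehat u(\xi)|^2 \, d\xi = T(u).
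$$
Equality holds exactly when $\widehat U(\xi,y) = m(|\xi|y) \widehat u(\xi)$. The exponential decay of $m$ then makes $U(\cdot,y)$ real analytic. This proves (i).

The function $W$ is continuous on $\overline{\R^2_+}$ and smooth in $\R^2_+$, and the same computation gives $D(W) = T(w)$. Thus $W \in \cH$, and the nonnegative quadratic form $U \mapsto D(U) - T(U(\cdot,0))$ on $\cH$ vanishes at $W$. By the Cauchy--Schwarz inequality for this form, $D(U,W) - T(u,w) = 0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:osc}}

Suppose that such points $x_1<x_2<x_3<x_4$ exist. The hypotheses are preserved if we replace $w$ by $-w$ and exchange $V_+$ with $V_-$. So we may assume that $w(x_1), w(x_3)>0$ and $w(x_2), w(x_4)<0$. Let $W$ be the extension of $w$. For $j=1,3$, let $\Omega_j$ be the connected component of $\{W>0\} \subset \overline{\R^2_+}$ that contains $(x_j,0)$.

We claim that $\Omega_1 = \Omega_3$. Assume not, and put $U_j = W \mathbf{1}_{\Omega_j}$. The set $\Omega_j$ is relatively open in $\overline{\R^2_+}$, and $W$ vanishes on its relative boundary. Therefore $U_j \in \cH$, with $\nabla U_j = \mathbf{1}_{\Omega_j} \nabla W$ a.\,e. The traces of $U_1$ and $U_3$ lie in $H^s(\R)$, and their values at $x_1$ and $x_3$ show that they are linearly independent. Since $(-\DD)^s + V_+$ has index at most one, some combination $U = t_1 U_1 + t_3 U_3$ has a trace $u \not\equiv 0$ with
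$$
T(u) + \int V_+ u^2 \geq 0 .
$$
Let $\widetilde U = t_1^2 U_1 + t_3^2 U_3$, with trace $\widetilde u$. As $\Omega_1$ and $\Omega_3$ are disjoint, we have $|\nabla U|^2 = \nabla \widetilde U \cdot \nabla W$ a.\,e.~and $u^2 = \widetilde u w$. Moreover, $u$ vanishes outside $\{w>0\}$. Lemma \ref{lem:dirichlet}(ii) and the equation for $w$ now give
$$
D(U) = D(\widetilde U, W) = T(\widetilde u, w) = - \int V u^2 \leq - \int V_+ u^2 \leq T(u) .
$$
So equality holds in Lemma \ref{lem:dirichlet}(i), and $U(\cdot,y)$ is real analytic for every $y>0$. But $U$ vanishes near $(x_2,0)$, where $W<0$. Hence $U(\cdot,y) \equiv 0$ for all small $y>0$, which forces $u \equiv 0$. This contradiction proves the claim.

The same argument for $-w$ and $V_-$ shows that $(x_2,0)$ and $(x_4,0)$ lie in one component of $\{W<0\}$. Connected, relatively open subsets of $\overline{\R^2_+}$ are path connected. We thus obtain a path from $(x_1,0)$ to $(x_3,0)$ on which $W>0$, and a path from $(x_2,0)$ to $(x_4,0)$ on which $W<0$. By Lemma \ref{lem:paths} these paths meet, which is absurd. This proves the first assertion.

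In case (i), two points of opposite sign in $(t,\infty)$ and their mirror images would be four alternating points. In case (ii), three alternating points $0 \leq z_1<z_2<z_3$ would give the four alternating points $-z_2, z_1, z_2, z_3$. Hence, after possibly replacing $w$ by $-w$, every point of $[0,\infty)$ where $w>0$ lies to the left of every point of $[0,\infty)$ where $w<0$. We take $r = \inf \{ x>0 : w(x)<0 \}$. \hfill $\blacksquare$

\section{Nondegeneracy of Ground States} \label{sec:nondeg}

Throughout this section, $Q \in H^s(\R)$ is a positive solution of \eqref{eq:Q} and a local minimizer of $J$. We begin with the first two variations of $J$, which is of class $C^2$ on $H^s(\R) \setminus \{0\}$.

\begin{lemma} \label{lem:var}
There is a number $k>0$ such that
\begin{equation} \label{eq:norms}
T(Q) = 2ak, \qquad \int Q^2 = 2bk, \qquad \int Q^{\alpha+2} = (\alpha+2) k .
\end{equation}
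Furthermore, every $\eta \in H^s(\R)$ with $\langle Q^{\alpha+1}, \eta \rangle = 0$ satisfies
\begin{equation} \label{eq:second}
\langle \eta, L_+ \eta \rangle \geq \frac{1}{bk} \langle Q, \eta \rangle^2 .
\end{equation}
In particular, $L_+$ has index at most one.
\end{lemma}

\begin{proof}
The vanishing of the first variation of $\log J$ at $Q$ means that
\begin{equation} \label{eq:EL}
\frac{2a}{T(Q)} (-\DD)^s Q + \frac{2b}{\int Q^2} \, Q - \frac{\alpha+2}{\int Q^{\alpha+2}} \, Q^{\alpha+1} = 0 .
\end{equation}
Insert $(-\DD)^s Q = Q^{\alpha+1} - Q$. Since $Q$ is positive and not constant, the functions $Q$ and $Q^{\alpha+1}$ are linearly independent. So the three fractions in \eqref{eq:EL} have a common value, which we call $1/k$. This is \eqref{eq:norms}. Using it, we compute
$$
0 \leq \frac{d^2}{d\eps^2} \Big|_{\eps=0} \log J(Q+\eps\eta) = \frac{\langle \eta, L_+ \eta \rangle}{k} - \frac{T(Q,\eta)^2}{ak^2} - \frac{\langle Q,\eta \rangle^2}{bk^2} + \frac{\langle Q^{\alpha+1},\eta \rangle^2}{k^2} ,
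$$
and \eqref{eq:second} follows.
\end{proof}

\begin{remark} \label{rem:second}
Minimality enters this section only through $J'(Q)=0$ and $J''(Q) \geq 0$. The second condition implies the first. Indeed, differentiating the identity $J'(u)u = 0$ gives $J''(Q)[Q,\eta] = -J'(Q)\eta$. Thus $J''(Q)[Q,Q] = 0$, and the Cauchy--Schwarz inequality yields $J'(Q)=0$. By density, it suffices to assume $J''(Q)[\eta,\eta] \geq 0$ for $\eta \in C_0^\infty(\R)$.
\end{remark}

\begin{lemma} \label{lem:symm}
Translate $Q$ so that $\int_{-\infty}^0 Q^2 = \int_0^\infty Q^2$. Then $Q$ is even and nonincreasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
For $t \geq 0$, the reflection $Q_t(x) = Q(2t-x)$ is again a positive solution whose linearized operator has index at most one. The difference $Q-Q_t$ is odd about $t$, so by Corollary \ref{cor:osc} it does not change sign on $(t,\infty)$. Its sign there is that of
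$$
\int_t^\infty \big( Q^2 - Q_t^2 \big) = \int_t^\infty Q^2 - \int_{-\infty}^t Q^2 .
$$
For $t=0$ this integral vanishes, so $Q = Q_0$ on $(0,\infty)$ and $Q$ is even. For $t>0$ it is negative, so $Q \leq Q_t$ on $(t,\infty)$. Given $0 \leq x<x'$, the choice $t = (x+x')/2$ gives $Q(x') \leq Q(x)$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:nondeg}}
We translate $Q$ as in Lemma \ref{lem:symm}. We know that $Q' \in \ker L_+$. Since $L_+$ is real and commutes with $x \mapsto -x$, it suffices to study real $v \in \ker L_+$ that are either odd or even. Corollary \ref{cor:osc} applies to all such $v$.

Let $v$ be odd. As $\int_0^\infty QQ' = -Q(0)^2/2 \neq 0$, there is $c \in \R$ with $\int_0^\infty Q(v-cQ') = 0$. The odd function $v-cQ' \in \ker L_+$ does not change sign on $(0,\infty)$, and therefore $v = cQ'$.

Let $v$ be even, and suppose that $v \not\equiv 0$. From $L_+ Q = -\alpha Q^{\alpha+1}$ we get $\langle Q^{\alpha+1},v \rangle = 0$. Then \eqref{eq:second} with $\eta = v$ gives $\langle Q,v \rangle = 0$. Thus $v$ takes both signs, and we may assume that $v \geq 0$ on $[0,r]$ and $v \leq 0$ on $[r,\infty)$ for some $r>0$. Put $h = Q(r)$. By Lemma \ref{lem:symm},
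$$
v \, Q \, (Q^\alpha - h^\alpha) \geq 0 \quad \mbox{on $\R$},
$$
while the two orthogonality relations show that this function has integral zero. Hence $Q^\alpha v = h^\alpha v$, and the equation $L_+ v = 0$ becomes
$$
\big( |\xi|^{2s} + 1 - (\alpha+1) h^\alpha \big) \, \widehat v(\xi) = 0 .
$$
This forces $v \equiv 0$, a contradiction. \hfill $\blacksquare$

\section{Uniqueness of Ground States} \label{sec:unique}

We now prove the two assertions of Theorem \ref{thm:unique}. Neither depends on Theorem \ref{thm:nondeg}.

\subsection{Comparison of Two Ground States}
Let $Q_1 \not\equiv Q_2$ be ground states. By \eqref{eq:norms} and $a+b-1 = \alpha/2$, the numbers $k_1, k_2$ attached to them satisfy
$$
\inf J = J(Q_j) = \frac{(2a)^a (2b)^b}{\alpha+2} \, k_j^{\alpha/2}, \qquad j=1,2 .
$$
Hence $k_1 = k_2$, and so
\begin{equation} \label{eq:equal}
\int Q_1^2 = \int Q_2^2, \qquad \int Q_1^{\alpha+2} = \int Q_2^{\alpha+2} .
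\end{equation}
In particular, the even function $Q_1-Q_2$ takes both signs. By Lemma \ref{lem:var} and Corollary \ref{cor:osc}, after relabeling there is $r>0$ such that $Q_1 \geq Q_2$ on $[0,r]$ and $Q_1 \leq Q_2$ on $[r,\infty)$. Put $h = Q_1(r) = Q_2(r)$. Since $Q_2$ is nonincreasing on $[0,\infty)$ by Lemma \ref{lem:symm}, we have
$$
Q_1 \geq Q_2 \geq h \quad \mbox{for $|x| \leq r$}, \qquad Q_1 \leq Q_2 \leq h \quad \mbox{for $|x| \geq r$}.
$$
The function
$$
\Phi(t) = \frac{t^{\alpha+2}}{\alpha+2} - h^\alpha \, \frac{t^2}{2}
$$
is strictly decreasing on $[0,h]$ and strictly increasing on $[h,\infty)$. Therefore $\Phi(Q_1) \geq \Phi(Q_2)$ everywhere, with strict inequality on the nonempty open set $\{Q_1 \neq Q_2\}$. But \eqref{eq:equal} gives $\int \Phi(Q_1) = \int \Phi(Q_2)$. This contradiction proves that the ground state is unique.

\subsection{Optimizers of the Gagliardo--Nirenberg Inequality}
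Let $v \in H^s(\R;\C)$ minimize $J$. The formula
\begin{equation} \label{eq:gagliardo}
T(v) = C_s \iint_{\R \times \R} \frac{|v(x)-v(y)|^2}{|x-y|^{1+2s}} \, dx \, dy
\end{equation}
shows that $T(|v|) \leq T(v)$. Hence $|v|$ is also a minimizer, and $T(|v|) = T(v)$. This equality means that $v(x)\overline{v(y)} = |v(x)| |v(y)|$ for a.\,e.~$(x,y)$, so $v = e^{i\vartheta} |v|$ with a constant $\vartheta \in \R$.

As in \eqref{eq:EL}, the minimizer $|v|$ satisfies $(-\DD)^s |v| + \lambda |v| = \mu |v|^{\alpha+1}$ with some $\lambda,\mu>0$. Write $|v| = (\lambda/\mu)^{1/\alpha} \, \widetilde Q(\lambda^{1/(2s)} \, \cdot)$. Then $\widetilde Q \geq 0$ solves \eqref{eq:Q} and minimizes $J$. By Proposition \ref{prop:reg} and Lemma \ref{lem:symm}, a translate of $\widetilde Q$ is positive and even, and hence equals the ground state $Q$. This finishes the proof of Theorem \ref{thm:unique}. \hfill $\blacksquare$

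\appendix

\section{Regularity and Positivity} \label{app:reg}

Here we prove Proposition \ref{prop:reg}. The kernel $p_t$ of $e^{-t(-\DD)^s}$ is a positive probability density (see, e.\,g., \cite{BlGe60}), and $\|p_t\|_\infty \leq C t^{-1/(2s)}$ by Fourier inversion. Hence $\|p_t\|_r \leq C t^{-(1-1/r)/(2s)}$. It follows that the kernel $G = \int_0^\infty e^{-t} p_t \, dt$ of $((-\DD)^s+1)^{-1}$ is positive and belongs to $L^r(\R)$ whenever $0 \leq 1-1/r<2s$.

Let $u \in H^s(\R)$ satisfy $u = G*(cQ^\alpha u)$ with a constant $c$. This covers $u=Q$ as well as any $u \in \ker L_+ \subset H^{2s}(\R)$. We show that $u$ is bounded and continuous. Put $\nu = \alpha/(\alpha+2)$, so that $Q^\alpha \in L^{1/\nu}(\R)$. By \eqref{eq:range} we can fix $\theta$ with $\nu<\theta<\min\{2s,1\}$. Suppose that $u \in L^q(\R)$ with $\alpha+2 \leq q<\infty$, which is true for $q = \alpha+2$. Then $Q^\alpha u \in L^\ell(\R)$, where $1/\ell = \nu + 1/q<1$. If $1/\ell>\theta$, Young's inequality gives $u \in L^{\tilde q}(\R)$ with
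$$
\frac{1}{\tilde q} = \frac1q - (\theta-\nu) .
$$
After finitely many such steps we reach $1/\ell \leq \theta$. Then $G$ lies in the dual space of $L^\ell(\R)$, so the convolution $u$ is bounded and continuous.

Positivity of $Q$ follows from $Q = G*Q^{\alpha+1}$. Next, the map $t \mapsto t^{\alpha+1}$ is Lipschitz on $[0,\|Q\|_\infty]$. So if $Q \in H^\sigma(\R)$ with $0<\sigma \leq 1$, then $Q^{\alpha+1} \in H^\sigma(\R)$, by the analogue of \eqref{eq:gagliardo} for $\sigma<1$ and by the chain rule for $\sigma=1$. The equation then gives $Q \in H^{\sigma+2s}(\R)$. Iterating, we obtain $Q \in H^1(\R)$ and then $Q \in H^{1+2s}(\R)$. We may now differentiate \eqref{eq:Q} to find $L_+ Q' = 0$. \hfill $\blacksquare$

\section{Paths in the Halfplane}

\begin{lemma} \label{lem:paths}
Let $x_1<x_2<x_3<x_4$. Every path in $\overline{\R^2_+}$ from $(x_1,0)$ to $(x_3,0)$ meets every path in $\overline{\R^2_+}$ from $(x_2,0)$ to $(x_4,0)$.
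\end{lemma}

\begin{proof}
Suppose that two such paths are disjoint. Close each of them by the semicircle in the lower halfplane that joins its endpoints. The resulting loops $\Gamma$ and $\Gamma'$ have a single common point, at which the two semicircles cross transversally. As a point travels once around $\Gamma'$, the winding number of $\Gamma$ about it stays constant except for one jump by $\pm 1$ at this crossing. This is impossible, because the point returns to its starting position.
\end{proof}

\end{document}
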